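# Total Positivity and the Complexity of Bayesian Controlled Sensing – A Quantile Aggregation Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the standard monotonicity assumptions on partially observed Markov decision processes (POMDPs) make controlled sensing tractable. The assumptions are totally positive (TP2) kernels and monotone costs. If the hidden state is static, any prior can be replaced by $K(\epsilon)$ of its quantiles at a loss of at most $\epsilon$. The number $K(\epsilon)$ does not depend on the horizon or on the numbers of states, sensors and observations. This yields a polynomial-time approximation scheme, and we show that the scheme cannot be extended in three directions. Inverse polynomial accuracy is PSPACE-hard. Without total positivity, constant accuracy is NP-hard. If the state moves according to an uncontrolled TP2 chain, constant accuracy is PSPACE-hard, already for two sensors with binary outputs.

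## I. Introduction

In controlled sensing, a decision maker repeatedly chooses how to measure a hidden state and pays a cost that depends on the state and on the choice. Sensor scheduling, sequential design of experiments and pricing under unknown demand are examples. All are POMDPs, whose dynamic programs live on the simplex of posterior distributions.

Two bodies of work address the size of this simplex. The first concerns complexity. General POMDPs are PSPACE-hard to solve [1] and hard to approximate [2], and grid methods take time exponential in the number of states [3]. Quasipolynomial algorithms exist for observable [4] and decodable [5] models, in which the observations must be rich enough to tell the states apart. For optimal stopping, where decisions do not influence the data, each fixed accuracy is attainable in polynomial time [6].

The second concerns structure. When the kernels are TP2 and the costs are monotone, the value function is monotone in the likelihood ratio order [7], [8]. Krishnamurthy [9] used this to obtain threshold policies for several detection problems and proposed searching over parametrized thresholds. For sensor scheduling, he described the optimal policy as intractable and bounded it by a myopic policy; see also [10].

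Structural results are largely motivated by computation. Yet we know of no theorem showing that their assumptions make sensor scheduling easier, and of none showing that they do not. *Does total positivity remove the curse of dimensionality?*

### Main Results and Organization of the Paper

Sec. II formulates the problem, with total cost normalized to $[0,1]$. The answer depends on whether the state moves at random.

(i) *Quantile aggregation.* For a static state, Theorem 1 in Sec. III shows that a bounded number of quantiles of the prior determine the optimal cost to within $\epsilon$. The bound is uniform over all horizons and all TP2 sensors. No smoothness or conjugacy is assumed.

(ii) *Approximation scheme.* Theorem 2 gives, for each fixed $\epsilon$, an $\epsilon$-optimal policy in polynomial time. Sec. IV gives examples.

(iii) *Hardness.* Theorems 3–5 in Sec. V supply the remaining entries of the following table.

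| Model (monotone costs) | Fixed accuracy | Inverse polynomial accuracy |
|---|---|---|
| Static state, TP2 sensors | polynomial time | PSPACE-hard |
| Static state, arbitrary sensors | NP-hard | PSPACE-hard |
| Uncontrolled TP2 chain, TP2 sensors | PSPACE-hard | PSPACE-hard |

All proofs are in the Appendix.

## II. Partially Observed Stochastic Control Formulation

### A. Controlled Sensing Model

The model has four ingredients.

1. *Hidden state.* At stages $k=1,\dots,N$, the state $x_k\in\{1,\dots,X\}$ follows a Markov chain with prior $\pi$ and transition matrices $P^k$. Decisions do not affect the chain. The model is *static* if every $P^k$ is the identity.

2. *Decisions and observations.* At stage $k$, a policy $\mu$ uses the past to choose $u_k\in\{1,\dots,U\}$. It then observes $y_k\in\{1,\dots,Y\}$, drawn from row $x_k$ of a stochastic matrix $B^{k,u_k}$, called a *sensor*. We write $B_x$ for row $x$ of $B$.

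3. *Costs.* Stage $k$ costs $c_k(x_k,u_k)$, where
$$0\le c_k(x,u)\le w_k,\qquad \sum_k w_k\le 1. \tag{1}$$
Only $y_k$ is observed, not the cost. A discount factor $\rho$ corresponds to $w_k=(1-\rho)\rho^{k-1}$.

4. *Objective.* Let $J_\pi(\mu)$ be the expected total cost, and let $V(\pi)=\min_\mu J_\pi(\mu)$.

In a static model $V=V_1$, where $V_{N+1}=0$ and
$$V_k(\pi)=\min_u\Big\{\sum_x\pi(x)c_k(x,u)+\sum_y\sigma(\pi,y,u)\,V_{k+1}\big(T(\pi,y,u)\big)\Big\}. \tag{2}$$
Here $\sigma(\pi,y,u)$ is the predictive probability of $y$, and $T(\pi,y,u)$ is the posterior. In complexity statements, the data are rational numbers listed stage by stage.

### B. Assumptions

A nonnegative matrix is TP2 if all its $2\times2$ minors are nonnegative. The following are the conditions of [9], with the data allowed to depend on the stage.

- **(A1)** $c_k(x,u)$ is decreasing in $x$.
- **(A2)** Every $B^{k,u}$ is TP2.
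- **(A3)** Every $P^k$ is TP2.
- **(S)** $c_k(x,u+1)-c_k(x,u)$ is decreasing in $x$.

Monotonicity is always meant in the weak sense. Static models satisfy (A3). Our positive results do not need (S).

## III. Controlled Sensing of a Static State

### A. Main Result: Finitely Many Quantiles Suffice

Let $F$ be the distribution function of $\pi$. For an integer $K$, put
$$t_0=1,\qquad t_i=\min\{x:F(x)\ge i/K\},\qquad \pi^{(K)}=\frac1K\sum_{i=1}^K\delta_{t_i}. \tag{3}$$

**Theorem 1 (Quantile Aggregation).** For every $\epsilon\in(0,1/2)$ there is an integer $K=K(\epsilon)\le\exp\big(\epsilon^{-O(1/\epsilon)}\big)$ such that every static model satisfying (A1) and (A2) has
$$|V(\pi)-V(\pi^{(K)})|\le\epsilon\quad\text{for all priors }\pi. \qquad\blacksquare$$

**Theorem 2 (Approximation Scheme).** Fix $\epsilon>0$. For static models satisfying (A1) and (A2), $V(\pi)$ can be computed to within $\epsilon$ in deterministic polynomial time. Moreover, Algorithm 1 below is a randomized polynomial-time policy with expected cost at most $V(\pi)+\epsilon$. $\blacksquare$

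### B. Discussion

The prior $\pi^{(K)}$ is chosen without looking at the sensors or the costs. Since $K$ does not depend on $N$, Theorem 1 also holds for infinite-horizon discounted problems, uniformly in $\rho$. For these, truncation gives a running time polynomial in the model size and $1/(1-\rho)$.

Monotone costs are necessary. Suppose the task is to name a uniformly distributed state after $\lceil\log_2K\rceil$ threshold queries. It is always solved under $\pi^{(K)}$, and almost never solved under $\pi$ when $X\gg K$.

Theorem 1 is not a continuity property of individual policies. An adaptive policy can locate the state to a resolution far finer than $1/K$ and act on what it finds. Its cost may then differ greatly under $\pi$ and $\pi^{(K)}$. The proof must therefore modify the policy.

### C. Structure of the Proof

Divide the quantile range into cells. The *capacity* of a cell is the total information that the best available sensors could have gathered to distinguish its two endpoints. It does not depend on the policy.

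*Step 1.* A TP2 observation can be quantized to a bounded number of levels at a small loss. We do this at a bounded number of highly informative stages.

*Step 2.* Under TP2, information is superadditive along the state space. Hence, in a cell of low capacity, any policy treats most nearby states almost identically.

*Step 3.* Cells of high capacity can be tested using a small random fraction of the stages. A state lying between two nearby cells of this kind is then located well enough, by (A1), that no further sensing is needed. Setting aside a few stages for tests is an old device in sequential design [11].

*Step 4.* A pigeonhole argument chooses the meanings of "low" and "high" so that little weight falls in between.

### D. Algorithm

Put $n=\lceil22/\epsilon\rceil$ and $m=n^2$. For an integer $L\ge1$, define
$$\begin{gathered} q=32mnL+1,\qquad M=q^{32L},\qquad \eta=\frac1{n^2\lceil\ln(mM)\rceil},\\ L^+=\frac{\lceil2m\ln(mn)\rceil}{\eta},\qquad r(L)=(36Lqn^2)^2M. \end{gathered}\tag{4}$$
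Let $L_1=1$ and $L_{l+1}=L_l^+$. Set $r=r(L_n)$ and $K=mr$. Since $L^+=O(n^5L\ln(nL))$, induction gives $L_n\le n^{O(n)}$, and so $K\le\exp(n^{O(n)})$.

*Cell* $j$ is the interval $((j-1)/m,j/m]$. Its endpoints in the state space are $a_{j-1}$ and $a_j$, where $a_j=t_{jr}$. The cells are grouped into $n$ *blocks* of $n$ consecutive cells.

For probability vectors $p,p'$, let $\Delta(p,p')=\frac12\sum_y(p_y-p'_y)^2/(p_y+p'_y)$. Define
$$d_k(j)=\max_u\Delta\big(B^{k,u}_{a_{j-1}},B^{k,u}_{a_j}\big),\qquad I_k(j)=\sum_{i\le k}d_i(j). \tag{5}$$
Thus $I_k(j)$ is the capacity of cell $j$ after $k$ stages.

The intervals $(L_l,L_{l+1}]$ are disjoint. We can therefore choose $L\in\{L_1,\dots,L_n\}$ such that
$$\sum_k\frac{w_k}m\,\#\{j:L<I_{k-1}(j)\le L^+\}\le\frac1n. \tag{6}$$
From now on, $q$, $M$, $\eta$ and $L^+$ refer to this $L$. Let
$$\mathcal H=\{k:\ d_k(j)>1/16\text{ and }I_k(j)\le L\text{ for some }j\}.$$
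Then $|\mathcal H|\le16mL$.

The *quantized model* differs from the original only at stages in $\mathcal H$. There, an action also specifies a partition of $\{1,\dots,Y\}$ into at most $q$ intervals, and only the interval containing $y$ is observed. Its value is denoted $V^q$.

**Algorithm 1.** Assume all sensor entries are positive; Appendix D reduces the general case to this one. Compute a deterministic policy $\mu$ for the quantized model that is within $1/n$ of optimal for the prior $\pi^{(K)}$. Run a copy of $\mu$ as follows.

1. At each stage, with probability $1-\eta$, take the action of the copy and pass it the observation, quantized if required.
2. Otherwise *probe*. Pick a cell $j$ uniformly, use a sensor attaining $d_k(j)$, and record the outcome for cell $j$. Pass the copy a simulated observation. Draw it from the predictive law, under $\pi$, given the copy's own history and action.
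3. When $I_k(j)$ first exceeds $L^+$, issue a *verdict* for cell $j$. It is "up" if the outcomes recorded for $j$ have likelihood ratio at least $1$ for $a_j$ against $a_{j-1}$. Otherwise it is "down".
4. As soon as one block contains cells $j_1<j_2$ with verdicts "up" and "down" respectively, *settle*. At every remaining stage $k$, take an action minimizing $c_k(a,\cdot)$, where $a$ is the lower endpoint of that block.

## IV. Examples

*Example 1: Pricing and inventory with unknown demand.* Let $x$ index an ordered family of demand curves, so that the probability of a sale at each price increases with $x$. The sale indicator is a TP2 sensor, and minus the expected revenue satisfies (A1). The same holds for a newsvendor who sees only censored sales from a monotone likelihood ratio family. Tractable analyses of these problems typically use two hypotheses [12] or conjugate priors [13]. Theorem 2 allows any finite prior.

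*Example 2: Sensor scheduling with a variance penalty.* Take the scheduling model of [9, Sec. VII] with a static state, TP2 sensors and decreasing operating costs. Let the state levels $g(x)\in[0,1]$ be increasing. The posterior variance is $\min_a\mathbb E(g(x)-a)^2$, so we include a discretized estimate $a$ in the action. The penalty $\alpha_u(g(x)-a)^2$ becomes decreasing in $x$ after adding $2(\max_u\alpha_u)(1-g(x))$. This term does not affect the optimal policy.

*Example 3: Gradual change with an arbitrary onset distribution.* Suppose $x_k=\phi_k(\nu)$, where $\nu$ is a random change time and each $\phi_k$ is increasing. An instance is degradation that starts at time $\nu$ and then advances one level per stage. Taking $\nu$ as the hidden state gives a static model that inherits (A1) and (A2).

In each example the error is measured relative to the normalization (1).

## V. Hardness Results and the Changing World

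The first result shows that the running time in Theorem 2 cannot be polynomial in $1/\epsilon$ unless P = PSPACE.

**Theorem 3.** There is a polynomial $p$ such that computing $V(\pi)$ to within $1/p(\text{input length})$ is PSPACE-hard for static models with $U=Y=2$ that satisfy (A1) and (A2). $\blacksquare$

The second shows that Theorem 2 fails once the state moves at random.

**Theorem 4 (Changing World).** Fix $\gamma\in(0,1/8)$. For models with $U=Y=2$ that satisfy (A1), (A2), (A3) and (S), it is PSPACE-hard to distinguish $V(\pi)\le\frac14+\gamma$ from $V(\pi)\ge\frac12-\gamma$. $\blacksquare$

The third shows that total positivity is what makes Theorem 2 possible.

**Theorem 5.** For static models that satisfy only (A1), computing $V(\pi)$ to within $1/25$ is NP-hard. $\blacksquare$

*Discussion.* Theorem 3 hides a hard game in small perturbations of weak monotone sensors. By Theorem 2, the resulting gap cannot be enlarged to a constant while the state is static, unless P = PSPACE.

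Theorem 4 enlarges the gap by placing the game inside a hierarchy of nested rare excursions. Whether the hierarchy can be detected then depends sharply on the information collected in one play. The construction borrows from Valiant's amplification at an unstable fixed point [14], from moment recursions in hierarchical pinning models [15], and from the second moment method for detection [16].

The hard instances use stage-dependent data, and their two sensors are not ordered in Blackwell's sense.

## VI. Conclusions

For a static ordered state, total positivity removes the dependence on dimension: a bounded number of quantiles replace the prior, whatever the horizon. For a randomly moving state, the same assumptions leave even coarse approximation PSPACE-hard.

Our bound on $K(\epsilon)$ is doubly exponential, so Algorithm 1 establishes tractability in principle and is not a practical method. We do not know whether $K(\epsilon)$ can be polynomial in $1/\epsilon$, or whether Theorem 4 holds for stationary models with Blackwell-ordered sensors.

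## Appendix

### A. Stochastic Orders and Divergences

In Appendices A–C all sensor entries are positive. For probability vectors $p,p'$, let $A(p,p')=\sum_y\sqrt{p_yp'_y}$ and $h^2=1-A$. Let $\mathrm{TV}$ denote total variation distance. We use the standard inequalities
$$h^2\le\Delta\le2h^2,\qquad h^2\le\mathrm{TV}\le\min\{\sqrt\Delta,\sqrt{2h^2}\}.$$
Merging adjacent outcomes of a sensor preserves TP2 and does not increase $\Delta$. For a fixed sensor we write $A(x,x')$ for $A(B_x,B_{x'})$, and similarly for $h^2$ and $\Delta$.

**Lemma 1.** Let $B$ be TP2, and let $a\le b$ be states.

(i) If $a\le x\le b$, then $A(a,b)\le A(a,x)A(x,b)$. In particular, $h^2$ between two states in $[a,b]$ is at most $h^2(a,b)$.

(ii) If $x\le a$, then $\sum_yB_{xy}\sqrt{B_{by}/B_{ay}}\le1-\Delta(a,b)/2$. The symmetric bound holds for $x\ge b$.

(iii) If $a\le x\le b$ and $\Delta(a,b)\le1/16$, then $\bar B=(B_a+B_b)/2$ satisfies $\sum_yB_{xy}^2/\bar B_y\le1+30\Delta(a,b)$.

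(iv) If $a=z_0\le\dots\le z_r=b$, then $\sum_ph^2(z_{p-1},z_p)$ is at most the number of outcomes. If $\Delta(a,b)\le1/16$, the sum is also at most $2\Delta(a,b)$.

*Proof.* (i) Under $B_x$, $A(a,b)$ is the mean of the product of $\sqrt{B_{ay}/B_{xy}}$ and $\sqrt{B_{by}/B_{xy}}$. The first factor decreases in $y$ and the second increases. Apply Chebyshev's association inequality.

(ii) The square root is increasing in $y$, and $B_x$ is stochastically smaller than $B_a$. So the sum is at most $A(a,b)\le1-\Delta(a,b)/2$.

(iii) Let $y_0$ be a median of $B_b$. Since $\mathrm{TV}(B_a,B_b)\le1/4$, the row $B_a$ gives mass at least $1/4$ to $\{y\ge y_0\}$. Monotonicity of likelihood ratios then gives $B_{xy}\le2B_{by}$ for $y\ge y_0$, and $B_{xy}\le4B_{ay}$ for $y\le y_0$. Hence $B_x\le8\bar B$, and
$$\sum_y\frac{(B_{xy}-\bar B_y)^2}{\bar B_y}\le2(1+\sqrt8)^2\,h^2(B_x,\bar B)\le30\,h^2(a,b).$$
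The last step uses convexity of $h^2$ and (i).

(iv) Two rows cross once, so their total variation distance is the largest difference of their distribution functions. Bound this by the sum of the differences over $y$, and telescope in $p$. For the second claim, (i) bounds the sum by $-\ln A(a,b)\le2h^2(a,b)$. $\blacksquare$

We write $\pi'\ge_r\pi$ if $\pi'(x)\pi(x')\le\pi(x)\pi'(x')$ for all $x<x'$. We use the following result of Lovejoy [7]: *under (A1) and (A2), each $V_k$ in (2) is decreasing with respect to $\ge_r$.* It follows by backward induction, because $T(\pi,y,u)$ increases in $\pi$ and in $y$, and $\sigma(\pi,\cdot,u)$ increases stochastically in $\pi$.

**Lemma 2.** For every prior, $V\le V^q\le V+1/n$.

*Proof.* The first inequality is clear. For the second, put $\kappa=1/(16mnL)$. Fix a stage $k\in\mathcal H$, a belief, and an action that is optimal in (2).

Group the outcomes greedily into intervals, each of which is a singleton or has predictive probability at most $\kappa$. Two consecutive intervals have total probability greater than $\kappa$. So there are at most $2/\kappa+1=q$ intervals.

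Let $f(y)=V_{k+1}(T(\pi,y,u))$, which is decreasing with values in $[0,1]$. The posterior given an interval $[y',y'']$ lies between the posteriors given $y'$ and $y''$ in the order $\ge_r$. Merging this interval therefore raises the expected continuation cost by at most $\kappa(f(y')-f(y''))$. These terms sum to at most $\kappa$.

Backward induction gives $V^q\le V+|\mathcal H|\kappa\le V+1/n$. $\blacksquare$

### B. Cells of Low Capacity

Call a function $\theta:(0,1]\to\{1,\dots,X\}$ *admissible* if it is measurable and
$$t_{i-1}\le\theta(s)\le t_i\quad\text{whenever }s\in((i-1)/K,\,i/K].$$
For such $s$, write $\theta^-(s)=t_{i-1}$. The *prior of* $\theta$ is the law of $\theta(s)$ for uniform $s$. Both $\pi$ and $\pi^{(K)}$ are priors of admissible functions.

Fix a deterministic policy $\mu$ of the quantized model and a stage $k$. Let $\mathsf P_x$ be the law of the first $k-1$ observations under $\mu$ in state $x$, with expectation $\mathsf E_x$. For a prior $\pi'$, let $\mathsf P_{\pi'}$ be the corresponding mixture. Write $\mathrm{avg}$ for the average over $s$ in cell $j$.

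**Lemma 3.** Suppose $I_{k-1}(j)\le L$. Let $\theta,\theta'$ be admissible, and let $\pi'$ be the prior of $\theta'$. Then
$$\mathrm{avg}\ \mathrm{TV}(\mathsf P_{\theta(s)},\mathsf P_{\theta'(s)})\le1/n, \tag{7}$$
$$\mathrm{avg}\ \mathsf E_{\theta(s)}\big[c_k(\theta^-(s),u_k)-c_k(\theta(s),u_k)\big]\le w_k/n, \tag{8}$$
$$\mathrm{avg}\ \mathrm{KL}(\mathsf P_{\theta'(s)}\,\|\,\mathsf P_{\pi'})\le\ln(mM). \tag{9}$$

*Proof.* Put $a=a_{j-1}$ and $b=a_j$. Call a stage $i<k$ *heavy* if $d_i(j)>1/16$. There are at most $16L$ heavy stages, and all belong to $\mathcal H$.

Define a reference law $\mathsf R$ on histories, with actions chosen by $\mu$. At a heavy stage, the outcome is uniform on the at most $q$ possibilities. At any other stage, it has law $(B_a+B_b)/2$, where $B$ is the sensor in use. By Lemma 1(iii) and successive conditioning,
$$\mathsf E_{\mathsf R}(d\mathsf P_x/d\mathsf R)^2\le e^{30L}q^{16L}\le M\qquad\text{for }a\le x\le b. \tag{10}$$

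Let $\xi_1,\dots,\xi_r$ be nonnegative functions of the history with $\sum_p\xi_p\le C$. Two applications of Cauchy–Schwarz give
$$\frac1r\sum_p\max_{a\le x\le b}\mathsf E_x\xi_p\le\frac{\sqrt M}r\sum_p(\mathsf E_{\mathsf R}\xi_p^2)^{1/2}\le C\sqrt{\frac Mr}\le\frac C{36Lqn^2}. \tag{11}$$

Let $a=z_0\le\dots\le z_r=b$ be the quantiles $t_i$ belonging to the cell. Let $H_p$ be the sum of $h^2(z_{p-1},z_p)$ over the sensors used at stages $1,\dots,k-1$. By Lemma 1(iv),
$$\sum_pH_p\le2L+16Lq\le18Lq.$$
For $x,x'\in[z_{p-1},z_p]$, telescoping the affinity over the stages gives
$$h^2(\mathsf P_x,\mathsf P_{x'})=\sum_{i<k}\ \sum_{\omega}\sqrt{\mathsf P_x(\omega)\mathsf P_{x'}(\omega)}\;h^2_\omega(x,x')\le\tfrac12(\mathsf E_xH_p+\mathsf E_{x'}H_p).$$
Here $\omega$ ranges over histories of length $i-1$, and $h_\omega^2$ refers to the sensor used after $\omega$. By (11), the average of $h^2(\mathsf P_{\theta(s)},\mathsf P_{\theta'(s)})$ is at most $1/(2n^2)$. This proves (7).

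For (8), apply (11) to $\xi_p=c_k(z_{p-1},u_k)-c_k(z_p,u_k)$, with $C=w_k$.

For (9), let $\bar{\mathsf P}=\mathrm{avg}\,\mathsf P_{\theta'(s)}$. Since $\mathsf P_{\pi'}\ge\bar{\mathsf P}/m$, replacing $\mathsf P_{\pi'}$ by $\bar{\mathsf P}$ lowers the divergence by at most $\ln m$. The mixture $\bar{\mathsf P}$ minimizes the average divergence, so we may then replace it by $\mathsf R$. Finally, $\mathrm{KL}(\mathsf P_x\|\mathsf R)\le\ln M$ by (10) and Jensen's inequality. $\blacksquare$

### C. Transfer of Policies between Priors

**Lemma 4.** Let $\theta,\theta'$ be admissible, with priors $\pi^\circ,\pi'$. Let $\mu$ be any deterministic policy of the quantized model. Let $\hat\mu$ follow Steps 1–4 of Algorithm 1, drawing its simulated observations under $\pi'$. Then
$$J_{\pi'}(\hat\mu)\le J_{\pi^\circ}(\mu)+9/n.$$

*Proof.* Let the true state be $\theta'(s)$, with $s$ uniform, and let $j^*$ be the cell containing $s$. Consider the *full run*, which omits Step 4 and continues to stage $N$. The policy $\hat\mu$ agrees with it until it settles. Let $u_k$ be the action of the copy of $\mu$ in the full run.

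*Verdicts.* Call the verdict for cell $j$ *wrong* if it is "up" and $j^*<j$, or "down" and $j^*>j$. Each stage is a probe of cell $j$ independently with probability $\eta/m$, and the sensor used in a probe does not depend on past data. Apply Markov's inequality to the square root of the likelihood ratio, or to its reciprocal. By Lemma 1(ii), for every $s$ the probability of a wrong verdict for cell $j$ is at most
$$\prod_i\Big(1-\frac{\eta\,d_i(j)}{2m}\Big)\le e^{-\eta L^+/(2m)}\le\frac1{mn}.$$
The product runs over the stages up to the verdict.

Fix $k$. Call the full run *good* if no verdict is wrong and stage $k$ is not a probe. It fails to be good with probability at most $1/n+\eta\le2/n$.

*Settling.* Put $v_k(x)=\min_uc_k(x,u)$, which is decreasing in $x$. Let $D_k(s)$ be the decrease of $v_k$ between the two endpoints of the block containing $s$. Then $\int_0^1D_k(s)\,ds\le w_k/n$.

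If a good run has settled, it has done so on the block containing $s$. By (A1), its cost at stage $k$ is then at most
$$v_k(\theta(s))+D_k(s). \tag{12}$$

We now compare the cost of $\hat\mu$ at stage $k$ with the cost of $\mu$ in state $\theta(s)$. There are three cases.

*Case 1: $I_{k-1}(j^*)\le L$.* A good run costs at most $c_k(\theta^-(s),u_k)+D_k(s)$, whether or not it has settled.

Let $\mathsf Q_x$ be the law of the copy's first $k-1$ observations in the full run, in state $x$. Each one-step kernel of $\mathsf Q_x$ is a mixture of the kernels of $\mathsf P_x$ and $\mathsf P_{\pi'}$, with weights $1-\eta$ and $\eta$. The chain rule and convexity give
$$\mathrm{KL}(\mathsf P_x\|\mathsf Q_x)\le\eta\,\mathrm{KL}(\mathsf P_x\|\mathsf P_{\pi'}).$$
By (9), (4) and Pinsker's inequality, $\mathrm{avg}\,\mathrm{TV}(\mathsf P_{\theta'(s)},\mathsf Q_{\theta'(s)})\le1/n$. Combining this with (7) and (8),
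$$\mathrm{avg}\ \mathsf E_{\mathsf Q_{\theta'(s)}}c_k(\theta^-(s),u_k)\le\mathrm{avg}\ \mathsf E_{\theta(s)}c_k(\theta(s),u_k)+3w_k/n.$$

*Case 2: $I_{k-1}(j^*)>L^+$, and the same holds for two cells $j_1<j^*<j_2$ in its block.* A good run has received "up" at $j_1$ and "down" at $j_2$, so it has settled. Thus (12) applies, and $v_k(\theta(s))$ is a lower bound on the cost of $\mu$.

*Case 3: all other cells.* We bound the cost by $w_k$. Cells with capacity in $(L,L^+]$ contribute at most $1/n$ over all stages, by (6). Each block has at most two further cells in this case, and these contribute at most $2/n$.

Integrate over $s$ and sum over $k$. The excess cost is at most $2/n$ from runs that are not good, $1/n$ from $D_k$, $3/n$ from Case 1 and $3/n$ from Case 3. $\blacksquare$

### D. Proofs of Theorems 1 and 2

Suppose first that all sensor entries are positive. Apply Lemmas 2 and 4 to $\pi$ and $\pi^{(K)}$, in both orders. This gives
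$$|V(\pi)-V(\pi^{(K)})|\le10/n. \tag{13}$$

In general, pass each observation through the channel $G_{yy'}\propto\kappa^{(y-y')^2}$. This matrix is positive and TP2, so $BG$ is positive and TP2. The channel alters an observation with probability at most $4\kappa$ when $\kappa\le1/2$. Letting $\kappa\to0$ extends (13) to all sensors and proves Theorem 1.

For Theorem 2, take $\kappa=1/(4nN)$. The new sensors can be simulated from the old ones, and $V$ changes by at most $1/n$.

Under $\pi^{(K)}$, the quantized model has at most $K$ states and $UY^q$ actions. Its value functions are minima of linear functions with coefficients in $[0,1]$, so they are $1$-Lipschitz in $\ell^1$.

As in [3], run backward induction on the beliefs whose entries are multiples of $1/g$, where $g=2nN^2K$. Round each posterior to this grid, with $\ell^1$ error at most $K/g$. The resulting table has error at most $NK/g$. Let $\mu$ track the exact posterior and act greedily with respect to the table. It is within $2N^2K/g=1/n$ of optimal.

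The grid has at most $(g+1)^K$ points, and $K$ and $q$ are bounded in terms of $\epsilon$. So the computation takes polynomial time. The simulated observations of Algorithm 1 need only Bayes' rule on $X$ states.

For the smoothed sensors, Lemma 4, Lemma 2 and (13) give
$$J_\pi(\hat\mu)\le V^q(\pi^{(K)})+\frac{10}n\le V(\pi^{(K)})+\frac{11}n\le V(\pi)+\frac{21}n.$$
Smoothing adds at most $1/n$, for a total of $22/n\le\epsilon$. The same estimates show that the table value at $\pi^{(K)}$ is within $\epsilon$ of $V(\pi)$. $\blacksquare$

### E. Proof of Theorem 3

The notation of Appendices E and F is independent of the preceding sections.

*A hard game.* In each of $n$ moves, a player chooses a bit $a_i$ and then sees a fair coin $y_i\in\{-1,1\}$. A *pattern* prescribes the pair $(a_i,y_i)$ at three distinct moves. Given a list of $m$ patterns, let $W^*$ be the largest expected number of patterns that the player can match.

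Given also an integer $W_0$, it is PSPACE-hard to distinguish
$$W^*\ge W_0\ \ (\text{yes})\qquad\text{from}\qquad W^*\le W_0-\tfrac12\ \ (\text{no}).$$
Indeed, every language in PSPACE has a public-coin interactive proof with perfect completeness and soundness $1/2$ [17]. Pad the messages with dummy bits, and let the player finish by supplying the gate values of the verifier's circuit. Use one test on three moves for each gate, and one for acceptance. Let $W_0$ be the number of tests, and list all passing patterns of each test.

*Sensors.* Let $z$ be uniform on $\{1,\dots,6n\}$, and let $\langle f,g\rangle$ be the mean of $f(z)g(z)$. Divide the states into $2n$ consecutive triples, indexed by pairs $(i,a)$. Let $e_{i,a}$ take the values $(1,-2,1)$ on its triple and $0$ elsewhere. These functions are orthogonal to each other, to constants and to $z$. Also $\langle e_{i,a},e_{i,a}\rangle=1/n$.

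Put $N_0=n+m$, and let $\xi>0$ be a small parameter. The actions are $u\in\{0,1\}$. For stages $k\le n$, define
$$b_{k,u}(z)=3z+e_{k,u}(z).$$
Each of the next $m$ stages is assigned one pattern $(i_l,\hat a_l,\hat y_l)_{l=1,2,3}$. At such a stage, define
$$b_{k,u}(z)=3z+u\,\xi\Big(n\sum_{l=1}^3\hat y_l\,e_{i_l,\hat a_l}(z)-\tfrac52\xi^2\Big).$$
For small $\xi$, every $b_{k,u}$ is increasing with values in $[0,20n]$. The sensor outputs $y\in\{-1,1\}$ with probability $\frac12(1+y\xi^2b_{k,u}(z))$. It is therefore TP2.

*Expansion.* Let $\mathsf E_0$ denote expectation when the observations are fair coins. Below, $O(\cdot)$ hides a fixed polynomial in $N_0$, uniformly over policies and histories. We take $1/\xi$ to be a sufficiently large polynomial in $N_0$.

For a deterministic policy, put $\beta=\langle3z,1\rangle$ and
$$\Lambda_k(z)=\prod_{i\le k}\big(1+y_i\xi^2b_{i,u_i}(z)\big),\qquad m_k=\langle\Lambda_{k-1},b_{k,u_k}\rangle.$$
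Expanding the product to first order and using orthogonality gives
$$m_k=\beta+\xi^2\langle3z,3z\rangle\sum_{i<k}y_i+\mathbf 1\{k>n\}\,\xi^3u_k\big(S_k-\tfrac52\big)+O(\xi^4),$$
where $S_k=\sum_l\hat y_l\,y_{i_l}\mathbf 1\{u_{i_l}=\hat a_l\}$.

Now $S_k=3$ if the pattern is matched, and $S_k\le2$ otherwise. Hence $G=\sum_{k>n}\mathsf E_0[u_k(S_k-\frac52)]$ has maximum $W^*/2$ over all policies. Moreover,
$$\sum_k\mathsf E_0m_k=N_0\beta+\xi^3G+O(\xi^4),\qquad m_k=\beta+O(\xi^2). \tag{14}$$

*Costs.* Take $c_k(z,u)=(20n-b_{k,u}(z))/(20nN_0)$, which satisfies (1) and (A1). The expectation of $b_{k,u_k}(z)$ in the actual model is $\mathsf E_0m_k$. Thus
$$V=1-\frac{N_0\beta+\xi^3W^*/2+O(\xi^4)}{20nN_0}.$$
The yes and no cases are separated by an inverse polynomial gap. $\blacksquare$

### F. Proof of Theorem 4

*Step 1: Information in one round.* Call the $N_0$ stages above a *round*. In an *active* round the data come from the sensors above, with a fresh uniform $z$. In an *inactive* round they are fair coins.

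The likelihood ratio of active to inactive is $\Lambda=\langle\Lambda_{N_0},1\rangle$. Under fair coins, $\langle\Lambda_k,1\rangle$ is a martingale with increments $\xi^2y_km_k$. By (14),
$$\mathsf E_0(\Lambda-1)^2=\xi^4\sum_k\mathsf E_0m_k^2=\xi^4\big(N_0\beta^2+2\beta\xi^3G+O(\xi^4)\big).$$
Define
$$\chi_1=\xi^4\big(N_0\beta^2+\beta\xi^3(W_0-\tfrac18)\big),\qquad \chi_0=\xi^4\big(N_0\beta^2+\beta\xi^3(W_0-\tfrac38)\big).$$
In the yes case, some policy achieves $\mathsf E_0(\Lambda-1)^2\ge\chi_1$. In the no case, every policy has $\mathsf E_0(\Lambda-1)^2\le\chi_0$.

Put $\delta=1-\chi_0/\chi_1$. For small $\xi$ we have $\delta\ge\xi^3/(8N_0\beta)$, $\chi_1\le\delta/8$ and $|\Lambda-1|\le1/5$.

*Step 2: An unstable fixed point.* Let $p=2^{-21}$ and $T=2^{41}$, so that $Tp^2=1/2$. Define
$$f(\kappa)=(1+p^2\kappa)^T-1.$$
Since $f(2)<2$ and $f(4)>4$, there is a fixed point $\kappa_*\in(2,4)$.

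The polynomial $f$ has linear term $\kappa/2$ and nonnegative coefficients. Hence
$$f(\lambda\kappa_*)\le\tfrac12\lambda(1+\lambda)\kappa_*\qquad\text{for }0\le\lambda<1.$$
The map $\lambda\mapsto\lambda(1+\lambda)/2$ multiplies $\lambda/(1-\lambda)$ by at most $2/3$.

Choose an integer $T_0$ that exceeds $\ln(1+\kappa_*)/\ln(1+\chi_1)$ by an amount in $[0,2]$. Then
$$T_0\ln(1+\chi_0)\le(1-\delta/2)\ln(1+\kappa_*)+2\chi_1\le\ln(1+\kappa_*)-\delta/4.$$
So $\kappa_0=(1+\chi_0)^{T_0}-1$ is at most $(1-\delta/8)\kappa_*$. The $D$-fold iterate of $f$ therefore satisfies
$$f^{D}(\kappa_0)\le\frac{32}\delta\Big(\frac23\Big)^D. \tag{15}$$

*Step 3: The hidden chain.* A level-$0$ period consists of $T_0$ rounds. A level-$(j+1)$ period consists of $T$ level-$j$ periods. The horizon consists of $T'$ level-$D$ periods and one final stage. We choose $T'$ and $D$ below.

With probability $1/2$ the system is *quiet*, and no period is active. Otherwise, all level-$D$ periods are active. Each level-$j$ period inside an active level-$(j+1)$ period is then active independently with probability $p$. All other periods are inactive. A round is active if its level-$0$ period is.

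Let $d\in\{0,\dots,D+1\}$ be the number of currently active periods. The hidden state is $d$ if $d\le D$, and $(D+1,z)$ otherwise. Order the states as
$$0<1<\dots<D<(D+1,1)<\dots<(D+1,6n).$$
The states $0,\dots,D$ emit fair coins. Since $b_{k,u}\ge0$, (A2) holds.

Within a round the state does not move. At the end of a round, let $g\ge1$ be the number of levels whose periods continue, always counting the top level as continuing. States with $d<g$ stay fixed. All states with $d\ge g$ are redrawn from one common distribution on $\{d\ge g\}$. The transition matrix is thus the direct sum of an identity matrix and a stochastic matrix with equal rows. So (A3) holds.

Only the final stage has a cost. The lower action costs $1/2$, and the higher action costs $\mathbf 1\{x=0\}$. These costs satisfy (A1) and (S).

For a given sensing policy, let $\mathsf P_0$ and $\mathsf P_1$ be the laws of the data when the system is quiet and when it is not. The best final decision has expected cost
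$$\tfrac12-\tfrac14\mathrm{TV}(\mathsf P_0,\mathsf P_1). \tag{16}$$

*Step 4: The yes case.* Use the policy of Step 1 in every round. Replace the transcript of each round by a simulated inactive transcript, independently with a fixed probability. This cannot increase total variation, and it scales $\Lambda-1$ by any desired factor in $[0,1]$. We may therefore assume that $\chi=\mathsf E_0(\Lambda-1)^2$ satisfies $(1+\chi)^{T_0}=1+\kappa_*$.

Let $Z_j$ be the likelihood ratio of an active level-$j$ period against an inactive one. We claim that
$$\mathsf E_0(Z_j-1)^2=\kappa_*,\qquad \mathsf E_0Z_j^4\le e^{13}\qquad\text{for all }j. \tag{17}$$
For $j=0$, the first identity holds by construction. Also $\mathsf E_0\Lambda^4\le1+7\chi$, so $\mathsf E_0Z_0^4\le(1+\kappa_*)^7\le e^{13}$.

The ratio $Z_{j+1}$ is a product of $T$ independent copies of $1+p(Z_j-1)$. Its variance is therefore $f(\kappa_*)=\kappa_*$. Moreover,
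$$\mathsf E_0\big(1+p(Z_j-1)\big)^4\le1+24p^2+5p^3(e^{13}+1)\le1+26p^2.$$
Hence $\mathsf E_0Z_{j+1}^4\le e^{26Tp^2}=e^{13}$, which proves (17).

By Hölder's inequality, $\mathsf E_0|Z_D-1|\ge\kappa_*^{3/2}(e^{13}+1)^{-1/2}$. This is a positive absolute constant. The level-$D$ periods are independent under both hypotheses. So some $T'$, depending only on $\gamma$, gives $\mathrm{TV}(\mathsf P_0,\mathsf P_1)\ge1-\gamma$ for every $D$.

*Step 5: The no case.* Consider any policy, which may adapt across rounds. Let $\Lambda^{(i)}$ be the likelihood ratio of round $i$. Under $\mathsf P_0$, given the earlier rounds, it has mean $1$ and second moment at most $1+\chi_0$.

Let $\Omega$ be the random set of active rounds when the system is not quiet, and let $\Omega'$ be an independent copy. Then $d\mathsf P_1/d\mathsf P_0=\mathbb E_\Omega\prod_{i\in\Omega}\Lambda^{(i)}$. Successive conditioning gives
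$$\mathsf E_0(d\mathsf P_1/d\mathsf P_0)^2\le\mathbb E(1+\chi_0)^{|\Omega\cap\Omega'|}=\big(1+f^D(\kappa_0)\big)^{T'}.$$
The equality follows by induction on the levels: inside a period active in both copies, each subperiod is active in both with probability $p^2$.

By (15), some $D=O_\gamma(\ln(1/\delta))$ makes the right side at most $1+\gamma^2$. Then $\mathrm{TV}(\mathsf P_0,\mathsf P_1)\le\gamma$.

The horizon $T'T^DT_0N_0+1$ is polynomial in $N_0$. The theorem now follows from (16). $\blacksquare$

### G. Proof of Theorem 5

Given a set system and an integer $k$, it is NP-hard to distinguish whether some $k$ sets cover all elements, or every $k$ sets cover at most a fraction $0.64$ of them [18].

Let the state be a uniform pair (bit, element), with the states of bit $0$ ordered first. At each of $k$ free stages the decision maker chooses a set. The sensor reveals the bit if the element belongs to that set, and otherwise returns a blank. At a final stage, one action costs $\mathbf 1\{\text{bit}=0\}$ and the other costs $1/2$. So (A1) holds.

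Only the sets chosen along the all-blank history matter. Hence $V=\frac12-\frac14\phi$, where $\phi$ is the largest fraction covered by $k$ sets. The two cases differ by at least $0.09>2/25$. $\blacksquare$
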